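\documentclass[11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=430bp,textheight=660bp,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{indentfirst}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathbb D}
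\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The innovations problem with unbounded coefficients\\ and correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the question whether the innovation process of a nonlinear
filtering model generates the observation filtration. For diffusions under
It\^o's Lipschitz conditions we answer it in the negative. The counterexample
is autonomous and starts from a point, its sensor function is bounded, and all
its coefficients have bounded derivatives of every positive order. We also
prove that the answer is positive in two general situations, with no moment
assumption. The first is that the observation has a Brownian component
independent of the rest. This removes the integrability hypothesis from the
theorem of Allinger and Mitter and extends it to correlated noise. The second
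is that It\^o's conditions hold and the coefficient of the observation noise
in the signal equation is bounded. By the counterexample, no positive power of
growth can be allowed for this coefficient. The positive results rest on
entropy bounds up to energy stopping times and on a second-difference
inequality for the log-likelihood.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In nonlinear filtering one estimates a signal $H$ from the record of
\begin{equation}
 Y_t=\int_0^tH_s\dd s+V_t,\qquad 0\le t\le T,
 \label{eq:obs}
\end{equation}
where $V$ is a Brownian motion. Subtracting the running estimate gives the
innovation process $I_t=Y_t-\int_0^t\E[H_s\mid\F^Y_s]\dd s$. It is a Brownian
motion, and it drives the Kushner--Stratonovich equation for the filter
\cite{FKK,BC}. The innovations problem, which goes back to Frost and Kailath
\cite{FK}, asks whether $I$ carries all the observed information, that is,
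whether $\F^I_t=\F^Y_t$ for every $t$. A survey is given in \cite{Heunis}.

The model of main interest is the partially observed diffusion
\begin{equation}
\begin{aligned}
 \dd X_t&=b(t,X_t,Y_t)\dd t+\sigma(t,X_t,Y_t)\dd W_t+\rho(t,X_t,Y_t)\dd V_t,\\
 \dd Y_t&=h(t,X_t,Y_t)\dd t+\dd V_t,\qquad Y_0=0.
\end{aligned}
\label{eq:model}
\end{equation}
Here $X$ takes values in $\R^d$, and $X_0$ and the Brownian motions $W$ and
$V$, of dimensions $r$ and $m$, are independent. The coefficient $\rho$
correlates the signal with the observation noise.

In its own filtration the observation solves an equation
$\dd Y_t=a_t(Y)\dd t+\dd I_t$, and the problem is to decide whether this
solution is strong. Tsirelson's equation \cite{Tsirelson} shows that it need
not be, as Bene\v{s} pointed out \cite{Benes}. The signal in that example is a
discontinuous functional of the whole past, so the example says nothing about
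\eqref{eq:model} with regular coefficients. For such models the obstacle is
unboundedness. The drift $a$ averages over all signal paths, however
improbable, and the observer cannot stop the signal when it becomes large.

One line of earlier work proves pathwise uniqueness for an equation satisfied
by the filter. When $H$ is independent of $V$, this was done by Clark
\cite{Clark} for bounded signals and by Allinger and Mitter \cite{AM} under the
condition $\E\int_0^T|H_t|^2\dd t<\infty$. Krylov \cite{Krylov} treated
correlated diffusions under boundedness, smoothness and nondegeneracy
assumptions, and Heunis and Lucic \cite{HL} treated a class of signals
conditioned by the observations. For bounded Lipschitz coefficients, see also
the uniqueness theorems of Kurtz and Xiong \cite{KX} for nonlinear
measure-valued equations. Recent work on filtering equations with unbounded
coefficients \cite{SZY,XXY} takes the observation as given, and so concerns a
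different question.

A second line works with the density of the law of $Y$ on Wiener space.
Feyel, \"Ust\"unel and Zakai \cite{FUZ} studied when a density is realized by
an adapted shift, and \"Ust\"unel \cite{Ustunel} characterized the equality of
the two filtrations by an identity between entropy and energy. As far as we
know, neither line has decided the problem for \eqref{eq:model} under It\^o's
Lipschitz conditions, or for independent signals whose energy is only almost
surely finite. We decide both cases.

Our method comes from the work of Xiong, Xu, Xu and Yang \cite{XXXY} on
backward SPDEs with unbounded coefficients. They stop at a fixed level of
energy and control likelihoods by entropy, following \cite{KL}. They then
compare neighboring parameters under one fixed tilted measure, where only
differences of the unbounded coefficient appear, and transfer the result to
other measures as convergence in probability. We use this scheme with the
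observation path as the parameter. If two observations have the same
innovations, we stop their difference when its Cameron--Martin norm reaches
$\eps$ and divide it by $\eps$. The result is an adapted shift of energy at
most one. An entropy bound controls the log-likelihood along it, and a
convexity inequality carries this control back to the scale $\eps$. Adapted
shifts were combined with the semi-log-convexity of Gaussian convolutions by
Eldan and Lee \cite{EL} for another purpose. Our counterexample uses a cascade
of time intervals, as Tsirelson's does, and a random choice of coefficients, a
device also used by Hess-Childs and Rowan \cite{HR} for distributional drifts.

We obtain three results.
\begin{enumerate}
\item The two filtrations can differ for \eqref{eq:model} with smooth,
globally Lipschitz coefficients depending on $x$ only, a bounded function $h$
and a deterministic initial state (Theorem~\ref{thm:counter}).
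\item They coincide whenever the signal has finite energy almost surely and
$Y$ has an independent Brownian component (Theorem~\ref{thm:independent}). This
covers all independent signals of finite energy, and a class of correlated
diffusions with Borel coefficients (Corollary~\ref{cor:dominated}).
\item They coincide for \eqref{eq:model} under It\^o's conditions if $\rho$ is
bounded (Theorem~\ref{thm:bounded}). Here $b$, $\sigma$ and $h$ may be
unbounded, the signal may be degenerate, and the initial law is arbitrary.
\end{enumerate}

Section~\ref{sec:main} contains the hypotheses and the statements.
Section~\ref{sec:likelihood} reduces the problem to an inequality for the
log-likelihood, which Section~\ref{sec:positive} verifies in the two positive
cases. The counterexample is built in Section~\ref{sec:counter}, and
Section~\ref{sec:conclusion} records a consequence and two remaining questions.

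\section{Assumptions and statement of the main theorems}
\label{sec:main}

Let $(\Omega,\F,\mathbb F,\Pp)$ satisfy the usual conditions and carry an
$m$-dimensional $\mathbb F$-Brownian motion $V$. Let $Y$ be given by
\eqref{eq:obs}, where $H$ is progressively measurable and
\begin{equation}
 \int_0^T|H_t|^2\dd t<\infty\qquad\Pp\text{-a.s.}
 \label{eq:energy}
\end{equation}
Condition \eqref{eq:energy} is in force throughout. For a process $U$, we write
$\mathbb F^U=(\F^U_t)$ for the usual augmentation of its natural filtration.
The stochastic exponential is denoted by $\cE$, and $x^-=\max\{-x,0\}$.

By Stricker's theorem \cite{Stricker}, a semimartingale remains one in any
smaller filtration to which it is adapted. The next definition therefore needs
no integrability.

\begin{definition}
The innovation process $I$ is the local martingale part of $Y$ in
$\mathbb F^Y$. We say that $Y$ has the innovations property if
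$\F^I_t=\F^Y_t$ for all $t\in[0,T]$.
\end{definition}

By L\'evy's theorem, $I$ is an $\mathbb F^Y$-Brownian motion. If
$\E\int_0^T|H_t|\dd t<\infty$, it is the process of Section~\ref{sec:intro}.
The innovations property depends only on the law of $Y$.

We use the following two hypotheses separately.

\begin{assumption}
\label{ass:independent}
The process $Y$ has the law of $S+\delta B$, where $\delta>0$, $B$ is an
$m$-dimensional Brownian motion, and $S$ is a continuous process independent
of $B$.
\end{assumption}

\begin{assumption}
\label{ass:ito}
The pair $(X,Y)$ solves \eqref{eq:model}. There is a constant $K$ such that
each $f\in\{b,\sigma,\rho,h\}$ is Borel and satisfies
\[
 |f(t,0,0)|\le K,\qquad |f(t,x,y)-f(t,x',y')|\le K(|x-x'|+|y-y'|).
\]
\end{assumption}

\begin{theorem}
\label{thm:independent}
Under Assumption~\ref{ass:independent}, $Y$ has the innovations property. In
particular, this is so whenever $H$ is independent of $V$ and satisfies
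\eqref{eq:energy}.
\end{theorem}

\begin{corollary}
\label{cor:dominated}
Let $(X,Y)$ be a weak solution of \eqref{eq:model} with Borel coefficients
that do not depend on $y$, and with $\int_0^T|h(t,X_t)|^2\dd t<\infty$ almost
surely. Suppose that uniqueness in law holds for the equation for $X$ from
every starting point, and that $\rho\rho^\top\le K\sigma\sigma^\top$ for a
constant $K$. Then $Y$ has the innovations property.
\end{corollary}

\begin{theorem}
\label{thm:bounded}
Suppose that Assumption~\ref{ass:ito} holds and that $\rho$ is bounded. Then
$Y$ has the innovations property for every law of $X_0$.
\end{theorem}

\begin{theorem}
\label{thm:counter}
Let $0<\kappa\le1$, $d=4$, $r=m=1$ and $T=2$. There are a point $x_0\in\R^4$
and $C^\infty$ coefficients $b,\sigma,\rho,h$, depending on $x$ only, with the
following properties.
\begin{enumerate}
\item[(i)] Each derivative of positive order of each coefficient is bounded.
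\item[(ii)] $|h(x)|\le1$ and $|\rho(x)|\le C(1+|x|)^\kappa$.
\item[(iii)] The solution of \eqref{eq:model} with $X_0=x_0$ satisfies
$\F^I_T\ne\F^Y_T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in \eqref{eq:energy} cannot be lowered in
Theorem~\ref{thm:independent}. Take $m=1$ and $H_t=\xi t^{-1/2}$, where $\xi$
is a symmetric sign independent of $V$. Then $H\in L^p(0,T)$ for all $p<2$.
For every $t>0$, the sign $\xi$ is the limit of
$\int_s^tu^{-1/2}\dd Y_u/\log(t/s)$ as $s\downarrow0$. Hence $\F^Y_0$ is not
trivial, whereas $\F^I_0$ is.
\end{remark}

\section{Likelihoods along adapted shifts}
\label{sec:likelihood}

This section gives a sufficient condition for the innovations property in
terms of the log-likelihood of the observation. We begin with an entropy bound
for adapted shifts, and then apply it to two observations with the same
innovations.

\subsection{An entropy bound}

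Let $\W=C_0([0,T];\R^m)$, with coordinate process $y$, uncompleted filtration
$(\cB_t)$ and Wiener measure $\gamma$. A predictable process for the augmented
filtration has an indistinguishable $(\cB_t)$-predictable version, and we
always use such versions. They are nonanticipative: the value at time $t$
depends only on $y|_{[0,t]}$. The following estimate is standard.

\begin{lemma}[Entropy bound]
\label{lem:entropy}
On a filtered probability space, let $U=B+\int_0^\cdot\beta_s\dd s$, where $B$
is a Brownian motion, $\beta$ is progressively measurable, and
$\int_0^T|\beta_s|^2\dd s<\infty$ almost surely. For every $M>0$ and every
Borel set $A\subset\W$ with $\gamma(A)<1$,
\begin{equation}
 \Pp(U\in A)\le\Pp\Bigl(\int_0^T|\beta_s|^2\dd s>M\Bigr)
 +\frac{M/2+\log2}{\log(1/\gamma(A))}.
 \label{eq:entropy}
\end{equation}
In particular, the law of $U$ is absolutely continuous with respect to
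$\gamma$.
\end{lemma}

\begin{proof}
Let $\beta^M$ equal $\beta$ until $\int_0^t|\beta_s|^2\dd s$ exceeds $M$, and
zero afterwards. The process $U^M=B+\int\beta^M\dd s$ is a Brownian motion
under the equivalent probability $\Q=\cE(-\int\beta^M\cdot\dd B)_T\,\Pp$. The
entropy of $\Pp$ relative to $\Q$ is
$\frac12\E\int_0^T|\beta^M_s|^2\dd s\le M/2$. Hence
$\E f\le M/2+\log\E^\Q e^f$ for bounded $f$. Take
$f=\log(1/\gamma(A))\one_{\{U^M\in A\}}$, for which $\E^\Q e^f\le2$. This
bounds $\Pp(U^M\in A)$ by the last term of \eqref{eq:entropy}. If
$\gamma(A)=0$, that probability is zero by equivalence. Finally, $U=U^M$ on
the event $\{\int_0^T|\beta_s|^2\dd s\le M\}$.
\end{proof}

Let $U$ be as in the lemma, and let $f$ be predictable on $\W$ with
$\int_0^T|f_s|^2\dd s<\infty$ $\gamma$-almost surely. Approximation by
elementary integrands shows that the functional $\int f\cdot\dd y$, evaluated
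at $U$, equals $\int f(U)\cdot\dd U$. We use this substitution freely.

\subsection{Two observations with the same innovations}

Let $\nu$ be the law of $Y$. By Lemma~\ref{lem:entropy}, $\nu\ll\gamma$. For
the rest of this section we assume that $\nu$ and $\gamma$ are equivalent. Let
$\Lambda_t$ be the density of $\nu$ on $\cB_t$, chosen $\gamma$-almost surely
continuous in $t$. By martingale representation,
\begin{equation}
 \psi_t:=\log\Lambda_t=\int_0^ta_s\cdot\dd y_s-\frac12\int_0^t|a_s|^2\dd s
 \label{eq:psi}
\end{equation}
for a predictable $a$ with $\int_0^T|a_s|^2\dd s<\infty$ almost surely. By
Girsanov's theorem, the innovation process under $\nu$ is
$I(y)=y-\int_0^\cdot a_s(y)\dd s$.

We use the coupling of Yamada and Watanabe \cite{YW}. Let $\nu_i$ be the
conditional law of $y$ under $\nu$ given $I=i$, and put
\[
 \bar\Pp=\int_\W\nu_i\otimes\nu_i\;\gamma(\mathrm di).
\]
From now until the end of Section~\ref{sec:positive}, $(Y,Y')$ denotes the
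coordinate pair on $\W^2$ whenever we work under $\bar\Pp$, and $\mathbb G$
denotes its augmented filtration. Both coordinates have law $\nu$, and
$I(Y)=I(Y')=:I$ almost surely.

\begin{lemma}
\label{lem:coupling}
Under $\bar\Pp$, the process $I$ is a $\mathbb G$-Brownian motion. If $Y=Y'$
$\bar\Pp$-almost surely, then the innovations property holds.
\end{lemma}

\begin{proof}
Under $\nu$, the increments of $I$ after $t$ are independent of $\cB_t$. So
for $A\in\cB_t$, the function $i\mapsto\nu_i(A)$ agrees almost surely with a
function of $i|_{[0,t]}$. Let $A,A'\in\cB_t$, and let $f$ be a bounded function
of the increments after $t$. Then
\[
 \bar\E[\one_A(Y)\one_{A'}(Y')f(I)]
 =\int\nu_i(A)\nu_i(A')f(i)\,\gamma(\mathrm di)
 =\bar\Pp(A\times A')\int f\dd\gamma ,
\]
which proves the first assertion. If $Y=Y'$, then almost every $\nu_i$ is a
point mass. Thus $\one_A=\nu_I(A)$ $\nu$-almost surely, and $A\in\F^I_t$.
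\end{proof}

Write $a_t=a_t(Y)$ and $a'_t=a_t(Y')$, so that $Y'-Y=\int(a'-a)\dd s$. For
$\eps\ge0$ define the energy stopping time
\[
 \tau_\eps=\inf\Bigl\{t:\int_0^t|a'_s-a_s|^2\dd s>\eps^2\Bigr\}\wedge T,
\]
and for $\eps>0$ put $k^\eps_t=\eps^{-1}(Y'-Y)_{t\wedge\tau_\eps}$. Then
$\tau_\eps\downarrow\tau_0$ as $\eps\downarrow0$, and
\begin{equation}
 \int_0^T|\dot k^\eps_s|^2\dd s\le1,\qquad
 k^\eps=0\text{ on }[0,\tau_0],\qquad
 Y+\eps k^\eps=Y'\text{ on }[0,\tau_\eps].
 \label{eq:shift}
\end{equation}
By Lemma~\ref{lem:entropy}, the law of $Y+\theta k^\eps$ is absolutely
continuous for each $\theta\in\R$. For $\eps,\eta\in(0,1]$ we may therefore
define the second difference
\begin{equation}
 \Gamma_{\eps,\eta}
 =\frac{\psi_{\tau_\eps}(Y+\eps k^\eps)-\psi_{\tau_\eps}(Y)}{\eps}
 +\frac{\psi_{\tau_\eps}(Y-\eta k^\eps)-\psi_{\tau_\eps}(Y)}{\eta}.
 \label{eq:Gamma}
\end{equation}

\begin{proposition}[Second-difference criterion]
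\label{prop:criterion}
The innovations property holds if
\begin{equation}
 \inf_{0<\eta\le1}\ \limsup_{\eps\downarrow0}\
 \bar\E\bigl[\Gamma_{\eps,\eta}^-\wedge1\bigr]=0.
 \label{eq:criterion}
\end{equation}
\end{proposition}

\begin{proof}
Put $N_\eps=\int_0^T\dot k^\eps_s\cdot\dd I_s$. We first show that, for fixed
$\eta$,
\begin{equation}
 \Gamma_{\eps,\eta}-N_\eps\longrightarrow0
 \quad\text{in probability as }\eps\downarrow0.
 \label{eq:GammaN}
\end{equation}

\emph{The short step.}
By \eqref{eq:psi}, $\psi_t(Y)=\int_0^ta\cdot\dd I+\frac12\int_0^t|a|^2\dd s$,
and the same formula holds for $Y'$ with $a'$. By \eqref{eq:shift}, the first
quotient in \eqref{eq:Gamma} equals
\[
 N_\eps+\frac12\int_{\tau_0}^{\tau_\eps}\dot k^\eps_s\cdot(a_s+a'_s)\dd s.
\]
The last integral is at most
$(\int_{\tau_0}^{\tau_\eps}|a_s+a_s'|^2\dd s)^{1/2}$ in absolute value, so it
tends to zero almost surely.

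\emph{The long step.}
Let $U^\eps=Y-\eta k^\eps$, and let
$w_u(y)=\sup_{|t-s|\le u}|\psi_t(y)-\psi_s(y)|$. Since $U^\eps=Y$ on
$[0,\tau_0]$, we have $\psi_{\tau_0}(U^\eps)=\psi_{\tau_0}(Y)$. Hence, on
$\{\tau_\eps-\tau_0\le u\}$,
\[
 |\psi_{\tau_\eps}(U^\eps)-\psi_{\tau_\eps}(Y)|\le w_u(U^\eps)+w_u(Y).
\]
For each $c>0$ we have $\gamma(w_u>c)\to0$ as $u\downarrow0$. The drift of
$U^\eps$ has energy at most $2\int_0^T|a_s|^2\dd s+2$, a finite random
variable that does not depend on $\eps$. Letting $u\downarrow0$ and then
$M\to\infty$ in \eqref{eq:entropy} gives
\[
 \lim_{u\downarrow0}\ \sup_{\eps}\ \bar\Pp\bigl(w_u(U^\eps)>c\bigr)=0.
\]
Since also $w_u(Y)\to0$ and $\tau_\eps\downarrow\tau_0$, the second quotient in
\eqref{eq:Gamma} tends to zero in probability. This proves \eqref{eq:GammaN}.

\emph{Conclusion.}
By \eqref{eq:criterion} and \eqref{eq:GammaN}, $N_\eps^-\to0$ in probability.
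By \eqref{eq:shift}, the variables $N_\eps$ are centered and bounded in $L^4$.
Thus $\bar\E|N_\eps|=2\bar\E N_\eps^-\to0$, and then $\bar\E N_\eps^2\to0$. On
the other hand,
\[
 \bar\E N_\eps^2
 =\bar\E\Bigl[1\wedge\eps^{-2}\int_0^T|a'_s-a_s|^2\dd s\Bigr]
 \longrightarrow\bar\Pp(Y\ne Y').
\]
Hence $Y=Y'$ almost surely, and Lemma~\ref{lem:coupling} applies.
\end{proof}

\section{The equivalence of observations and innovations}
\label{sec:positive}

We now verify \eqref{eq:criterion}. Under Assumption~\ref{ass:independent} the
log-likelihood is semiconvex. Under Assumption~\ref{ass:ito} with bounded
$\rho$, it is convex up to an error, which we estimate under a fixed tilted
measure.

\subsection{Observations with an independent Brownian component}

\begin{proposition}[Semiconvexity]
\label{prop:semiconvex}
Under Assumption~\ref{ass:independent}, $\nu$ is equivalent to $\gamma$, and
$\Gamma_{\eps,\eta}\ge-(\eps+\eta)/(2\delta^2)$ almost surely.
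\end{proposition}

\begin{proof}
Let $A$ be the set where $\mathrm d\nu/\mathrm d\gamma$ vanishes. The law of
$\delta B$ is quasi-invariant under Cameron--Martin translations, and hence so
is $\nu$. Thus $\nu(A+k)=0$ for each Cameron--Martin vector $k$, which means
that $A+k\subset A$ up to a $\gamma$-null set. Using $-k$ as well, we get
$A+k=A$ up to a $\gamma$-null set. A set with this invariance has Wiener
measure zero or one \cite[Section~2.5]{Bogachev}. Since $\nu$ is a
probability, $\gamma(A)=0$.

Fix $t>0$. Let $P_ny$ be the vector of the increments of $y$ over the $2^n$
equal subintervals of $[0,t]$, normalized to be standard Gaussian under
$\gamma$. Then $|P_nk|^2\le\int_0^t|\dot k_s|^2\dd s$. Relative to the standard
Gaussian measure, the law of $P_n(S+\delta B)$ has density
\[
 g_n(z)=\delta^{-2^nm}\exp\Bigl(\frac{|z|^2}{2}-\frac{|z|^2}{2\delta^2}\Bigr)\,
 \E\exp\Bigl(\frac{z\cdot P_nS}{\delta^2}-\frac{|P_nS|^2}{2\delta^2}\Bigr).
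\]
By H\"older's inequality, $\log g_n(z)+|z|^2/(2\delta^2)$ is convex. In view of
\eqref{eq:shift}, the function $f_n(\theta)=\log g_n(P_n(Y+\theta k^\eps))$
satisfies
\begin{equation}
 \frac{f_n(\eps)-f_n(0)}{\eps}+\frac{f_n(-\eta)-f_n(0)}{\eta}
 \ge-\frac{\eps+\eta}{2\delta^2}.
 \label{eq:finite-convex}
\end{equation}
By martingale convergence, $g_n(P_ny)\to\Lambda_t(y)$ for $\gamma$-almost every
$y$. Lemma~\ref{lem:entropy} then gives
$f_n(\theta)\to\psi_t(Y+\theta k^\eps)$ almost surely for
$\theta\in\{\eps,0,-\eta\}$. So \eqref{eq:finite-convex} holds for these limits
at all rational $t$, and by continuity at all $t$. Take $t=\tau_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Proposition~\ref{prop:semiconvex} gives \eqref{eq:criterion}. If $H$ is
independent of $V$, then Assumption~\ref{ass:independent} holds with
$S=\int H\dd s$, $B=V$ and $\delta=1$.
\end{proof}

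\begin{proof}[Proof of Corollary~\ref{cor:dominated}]
We check Assumption~\ref{ass:independent}. Let $\mathbf B=(W,V)$, and let
$\Pi_t$ be the orthogonal projection of $\R^{r+m}$ onto the kernel of the
matrix $(\sigma,\rho)(t,X_t)$. On an extension of the space, take a Brownian
motion $\tilde{\mathbf B}$ independent of $\F$, and put
\[
 \mathbf B'=\int(\mathrm{Id}-\Pi)\dd\mathbf B+\int\Pi\dd\tilde{\mathbf B}.
\]
This is a Brownian motion, and $X$ solves its equation with $\mathbf B'$ in
place of $\mathbf B$. By Cherny's theorem \cite{Cherny}, uniqueness in law
implies uniqueness of the joint law of the solution and the driving Brownian
motion. Applying it conditionally on $X_0$, we find that $(X,\mathbf B')$ and
$(X,\mathbf B)$ have the same law. Hence $Y$ has the law of $S^0+M$, where
$S^0$ is $\F$-measurable and $M$ consists of the last $m$ components of
$\int\Pi\dd\tilde{\mathbf B}$.

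Given $\F$, the process $M$ is a Gaussian martingale with covariance
$\int_0^tC_s\dd s$, where $v^\top C_sv=|\Pi_s(0,v)|^2$. Since
$\rho\rho^\top\le K\sigma\sigma^\top$, for each $v\ne0$ there is $w$ with
$\sigma w=-\rho v$ and $|w|^2\le K|v|^2$. The vector $(w,v)$ lies in the
kernel, so
\[
 |\Pi_s(0,v)|\ge\frac{|v|^2}{|(w,v)|}\ge\delta|v|,\qquad \delta=(1+K)^{-1/2}.
\]
Without changing the law, we may therefore replace $M$ by
$\int(C_s-\delta^2\mathrm{Id})^{1/2}\dd B''_s+\delta B$, where $B$ and $B''$
are new independent Brownian motions.
\end{proof}

\subsection{Lipschitz diffusions with bounded correlation coefficient}

In this subsection Assumption~\ref{ass:ito} holds and $\rho$ is bounded. Let
$\lambda$ be the law of $\omega=(X_0,W)$, and let $\Q=\lambda\otimes\gamma$.
Under $\Q$, consider
\begin{equation}
 \dd X_t=(b-\rho h)(t,X_t,y_t)\dd t+\sigma(t,X_t,y_t)\dd W_t
 +\rho(t,X_t,y_t)\dd y_t.
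 \label{eq:reference}
\end{equation}
The coefficients are locally Lipschitz and of linear growth. Hence there is a
unique strong solution $X_t(\omega,y)$. Define
\[
 Z_t(\omega,y)=\cE\Bigl(\int_0^\cdot h(s,X_s,y_s)\cdot\dd y_s\Bigr)_t .
\]
We take nonanticipative versions of both processes.

\begin{lemma}[The likelihood]
\label{lem:likelihood}
The measure $\nu$ is equivalent to $\gamma$. For $\gamma$-almost every $y$,
\begin{equation}
 \Lambda_t(y)=\int Z_t(\omega,y)\,\lambda(\mathrm d\omega)
 \qquad\text{for all }t\in[0,T].
 \label{eq:mixture}
\end{equation}
\end{lemma}

\begin{proof}
We follow the entropy argument of \cite{KL,XXXY}. Condition on $X_0=x$, and let
$\theta_n$ be the first time at which $\int_0^t|h|^2\dd s$ reaches $n$, or $T$
if there is none. Under $\Q_n=Z_{\theta_n}\Q$, the pair $(X,y)$ solves
\eqref{eq:model} up to $\theta_n$. The usual moment estimate gives
\[
 \E^\Q[Z_{\theta_n}\log Z_{\theta_n}]
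 =\frac12\E^{\Q_n}\int_0^{\theta_n}|h(s,X_s,y_s)|^2\dd s\le C(1+|x|^2).
\]
So the variables $Z_{\theta_n}$ are uniformly integrable, and
$\E^\Q[Z_T\mid X_0]=1$. Thus $Z$ is a martingale. Under $Z_T\Q$, the pair
$(X,y)$ solves \eqref{eq:model} with the given initial law, so $y$ has law
$\nu$. Since $Z_T>0$, the measures $\nu$ and $\gamma$ are equivalent. By
optional stopping, the two sides of \eqref{eq:mixture} agree almost surely at
every stopping time on $\W$. Both are predictable, so they are
indistinguishable by the section theorem.
\end{proof}

We now work on the product space with the measure $\lambda\otimes\bar\Pp$, in
the filtration generated by $X_0$, $W$ and $\mathbb G$. There $(W,I)$ is a
Brownian motion. Fix $\eps$, and for $|\theta|\le1$ put
\[
 Y^\theta=Y+\theta k^\eps,\qquad X^\theta=X(\omega,Y^\theta),\qquad
 Z^\theta=Z(\omega,Y^\theta).
\]
For each coefficient $f$, write $f^\theta_t=f(t,X^\theta_t,Y^\theta_t)$ and
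$\Delta f=f^\theta-f^0$. The law of $(\omega,Y^\theta)$ is absolutely
continuous with respect to $\Q$. Hence $X^\theta$ solves \eqref{eq:reference}
driven by $Y^\theta$, and $Z^\theta=\cE(\int h^\theta\cdot\dd Y^\theta)$.

By \eqref{eq:psi} and \eqref{eq:mixture},
\begin{equation}
 L_t:=\frac{Z^0_t}{\Lambda_t(Y)}=\cE\Bigl(\int_0^\cdot(h^0_s-a_s)\cdot\dd I_s\Bigr)_t,
 \qquad \int L_t\dd\lambda=1\quad\text{for all }t.
 \label{eq:L}
\end{equation}
Thus $L$ is a martingale. Under the probability
$\hat\Pp=L_T\,(\lambda\otimes\bar\Pp)$, the pair formed by $W$ and
$V=Y-\int h^0\dd s$ is a Brownian motion. The measure $\hat\Pp$ depends on
neither $\eps$ nor $\theta$.

\begin{lemma}[Neighboring observations]
\label{lem:neighbor}
We have
\begin{equation}
 \ell_\theta:=\log\frac{Z^\theta_{\tau_\eps}}{Z^0_{\tau_\eps}}
 =\theta\int_0^{\tau_\eps}h^0_s\cdot\dot k^\eps_s\dd s+R_\theta,
 \qquad \hat\E|R_\theta|\le c_\eps|\theta|,
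 \label{eq:expansion}
\end{equation}
where $c_\eps$ does not depend on $\theta\in[-1,1]$ and tends to zero as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
Insert $\dd Y^\theta=\dd V+(h^0+\theta\dot k^\eps)\dd t$ in
\eqref{eq:reference}. This gives
\[
 \dd(X^\theta-X^0)=\Delta b\dd t+\Delta\sigma\dd W+\Delta\rho\dd V
 +\rho^\theta(\theta\dot k^\eps-\Delta h)\dd t .
\]
By \eqref{eq:shift}, $\int_0^T|\dot k^\eps_s|\dd s\le\sqrt T$, and so
$|\Delta f|\le K(|X^\theta-X^0|+|\theta|\sqrt T)$. Since $\rho$ is bounded,
localization and the inequalities of Burkholder--Davis--Gundy and Gronwall give
$\hat\E\sup_t|X^\theta_t-X^0_t|^4\le C\theta^4$. No moment of $X_0$ is used,
because the difference starts from zero. Moreover, $\Delta h=0$ on
$[0,\tau_0]$. By the Cauchy--Schwarz inequality,
\begin{equation}
 \hat\E\int_0^{\tau_\eps}|\Delta h|^2\dd s
 \le C\theta^2\bigl(\hat\E(\tau_\eps-\tau_0)^2\bigr)^{1/2}.
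 \label{eq:Deltah}
\end{equation}
The same substitution in $\log Z^\theta$ yields the identity in
\eqref{eq:expansion}, with
\[
 R_\theta=\int_0^{\tau_\eps}\Delta h\cdot\dd V
 +\theta\int_0^{\tau_\eps}\Delta h\cdot\dot k^\eps\dd s
 -\frac12\int_0^{\tau_\eps}|\Delta h|^2\dd s .
\]
By \eqref{eq:shift} and \eqref{eq:Deltah}, we may take
$c_\eps=C(\hat\E(\tau_\eps-\tau_0)^2)^{1/4}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
For almost every value of $(Y,Y')$, \eqref{eq:L} shows that
$\pi=L_{\tau_\eps}\lambda$ is a probability measure in $\omega$. By
\eqref{eq:mixture} and Jensen's inequality,
\[
 \psi_{\tau_\eps}(Y^\theta)-\psi_{\tau_\eps}(Y)
 =\log\int e^{\ell_\theta}\dd\pi\ge\int\ell_\theta\dd\pi ,
\]
where the last integral exists in $[-\infty,\infty)$. Use this for
$\theta=\eps$ and $\theta=-1$. The term containing $h^0$ cancels in
$\eps^{-1}\ell_\eps+\ell_{-1}$, and therefore
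\[
 \Gamma_{\eps,1}\ge-\int\bigl(\eps^{-1}|R_\eps|+|R_{-1}|\bigr)\dd\pi .
\]
Each $R_\theta$ is measurable at time $\tau_\eps$, and $L$ is a martingale.
Taking expectations gives
\[
 \bar\E\,\Gamma_{\eps,1}^-\le\eps^{-1}\hat\E|R_\eps|+\hat\E|R_{-1}|
 \le2c_\eps\longrightarrow0 .
\]
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{The failure of equivalence for smooth diffusions}
\label{sec:counter}

We first describe the example in words. During $[0,1]$ the signal draws a
hidden Gaussian variable $\xi$. If $\xi$ is close to an integer $n$, the signal
is active only during the block of time $(1+\frac1{n+1},1+\frac1n]$. There it
amplifies, $n$ times in succession, a phase read from the end of the preceding
block. The filter gives this possibility a very small weight, but the
amplification outweighs it. A discrepancy between two observations with the
same innovations is thus passed from each block to the next, starting
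arbitrarily close to time $1$.

Fix $\kappa\in(0,1]$. In this section, constants and the meaning of ``large
$n$'' depend only on $\kappa$ and on the cutoff functions chosen below.

\subsection{The coefficients}

For $n\ge1$ put $t_n=1+1/n$. Divide the block $(t_{n+1},t_n]$ into $n$
consecutive slots $J_{n,1},\dots,J_{n,n}$ of length $\ell_n=n^{-2}(n+1)^{-1}$.
Fix a nonzero $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$. For
$1\le j\le n$ define
\[
 \chi_{n,j}(t)=e^{-\sqrt n}\,\chi\Bigl(\frac{t-\inf J_{n,j}}{\ell_n}\Bigr),
 \qquad q_n=\int\chi_{n,j}^2\dd t,\qquad G_n=e^{\kappa n}.
\]
We also put $\chi_{n,0}=\chi_{n+1,n+1}$. This function is supported in the slot
just before block $n$.

Choose $\beta\in C_c^\infty((0,1))$ with $\int\beta^2\dd t=4/\kappa$, and now
let $\lambda$ denote the law of $\xi=\int_0^1\beta\dd W$. Put
$A_n=[n-\frac14,n+\frac14]$ and $p_n=\lambda(A_n)$. Let $\tilde A_n$ be the
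closed neighborhood of $A_n$ of radius $n^{-6}/12$. The density of $\lambda$
decreases on $[0,\infty)$, and it varies by a bounded factor within distance
$1/(4n)$ of $n-\frac14$. Consequently,
\begin{equation}
 \log p_n=-\frac\kappa8\Bigl(n-\frac14\Bigr)^2+O(\log n),\qquad
 \lambda(\tilde A_n\setminus A_n)\le Cn^{-5}p_n .
 \label{eq:pn}
\end{equation}
From this and the definition of $q_n$,
\begin{equation}
 p_{n-1}/p_n=e^{\kappa n/4+o(n)},\qquad q_n=e^{-o(n)},\qquad
 q_n\le e^{-2\sqrt n}.
 \label{eq:scales}
\end{equation}

Choose smooth functions $\alpha_n,g,g_0:\R\to[0,1]$ as follows. The function
$\alpha_n$ equals one on $A_n$, is supported in $\tilde A_n$, and satisfies
$|\alpha_n^{(k)}|\le C_kn^{6k}$. The function $g$ equals one on
$[-\frac13,\frac13]$ and is supported in $(-\frac12,\frac12)$. The function
$g_0$ vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$.

Let $\Psi(\phi)=(\cos\phi,\sin\phi)$, and let $\D$ be the closed unit disc of
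$\R^2$. The coefficients depend on a family
$\bm\zeta=(\zeta_{n,j})_{1\le j\le n}$ of points of $\D$, one for each slot,
which is chosen at the end. For $x\in\R^4$ write $\mathsf t=x_2/x_1$ and
$\mathsf l=\log(x_1-1)$. Let $[j]=3$ for even $j$ and $[j]=4$ for odd $j$, and
let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis. Define
\begin{equation}
\begin{aligned}
 \sigma(x)&=g_0(x_1)(x_1-1)\,\beta(\mathsf t)\,(\mathbf e_1+\mathsf t\,\mathbf e_2),\\
 b(x)&=\tfrac12\beta(\mathsf t)\,\sigma(x)+x_1\mathbf e_2,\\
 \rho(x)&=\sum_{n\ge1}G_n\,g(\mathsf l-n)\sum_{j=0}^{n-1}
          \chi_{n,j}(\mathsf t)\,\mathbf e_{[j]},\\
 h(x)&=\sum_{n\ge1}\alpha_n(\mathsf l)\sum_{j=1}^{n}
          \chi_{n,j}(\mathsf t)\;\zeta_{n,j}\cdot\Psi(x_{[j-1]}).
\end{aligned}
\label{eq:coefficients}
\end{equation}
The terms containing $g_0$ are zero for $x_1\le\frac12$, and $\rho$ and $h$ are
zero for $x_1\le1$. The initial state is $x_0=(2,0,0,0)$.

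\begin{lemma}[Regularity]
\label{lem:regularity}
For every $\bm\zeta$, the coefficients \eqref{eq:coefficients} are smooth and
satisfy \textnormal{(i)} and \textnormal{(ii)} of Theorem~\ref{thm:counter}.
\end{lemma}

\begin{proof}
On the set $\{x_1\ge\frac12,\ 0\le\mathsf t\le2\}$, the derivatives of
$\mathsf t$ of order $k\ge1$ are $O(x_1^{-k})$. The same holds for $\mathsf l$
when $x_1\ge2$. Hence the derivatives of order $k\ge1$ of $\sigma$ and of
$\beta(\mathsf t)\sigma$ are $O(x_1^{1-k})$ on their supports.

In each of the two series the terms have disjoint supports, and only finitely
many of these meet a bounded set. On the support of a term with index $n$,
$x_1$ is comparable to $e^n$. This gives smoothness and (ii). On that support,
the derivatives of order $k\ge1$ of $\rho$ and $h$ are bounded by
$C_ke^{(\kappa-k)n}n^{3k}e^{-\sqrt n}$ and $C_kn^{6k}e^{-\sqrt n}$,
respectively. Both sequences are bounded in $n$.
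\end{proof}

\subsection{The equation for the observation}

It\^o's formula and uniqueness show that
$X^1_t=1+\exp(\int_0^t\beta\dd W)$ and $X^2_t=tX^1_t$. Along the solution we
therefore have $\mathsf t=t$, and $\mathsf l=\xi$ for $t\ge1$. Thus $h(X_t)=0$
unless $\xi\in\tilde A_n$ and $t$ lies in block $n$, for some $n$.

We next express $h(X_t)$ through $\xi$ and $Y$. For a path $y$, put
$z_{n,j}=\int\chi_{n,j}\dd y$, defined by integration by parts. For
$l\in\tilde A_n$, set $\phi^l_{n,-1}=0$ and
\begin{equation}
\begin{aligned}
 \phi^l_{n,0}&=G_nz_{n,0}=G_nz_{n+1,n+1},\\
 \phi^l_{n,j}&=\phi^l_{n,j-2}
 +G_n\bigl(z_{n,j}-\alpha_n(l)\,q_n\,\zeta_{n,j}\cdot\Psi(\phi^l_{n,j-1})\bigr),
 \qquad 1\le j\le n-1 .
\end{aligned}
\label{eq:phases}
\end{equation}
For such $l$, define
\[
 H_t(l,y)=\alpha_n(l)\sum_{j=1}^n\chi_{n,j}(t)\;\zeta_{n,j}\cdot\Psi(\phi^l_{n,j-1}),
\]
and put $H_t(l,y)=0$ if $l\notin\bigcup_n\tilde A_n$. For $l\in A_n$ the phases
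\eqref{eq:phases} do not depend on $l$, and we denote them by $\phi_{n,j}$.
They are functionals of $\bm\zeta$ and $y$ alone.

Suppose that $\xi\in\tilde A_n$. On the support of $\chi_{n,j}$ the coordinate
$X^{[j-1]}$ is constant, and for $j<n$ the coordinate $X^{[j]}$ changes by
$G_n\int\chi_{n,j}\dd V$. Since $\dd V=\dd Y-h\dd t$, induction on $j$ shows
that $\phi^\xi_{n,j}(Y)$ is the value of $X^{[j]}$ at the end of that slot.
Hence, in all cases,
\[
 \dd Y_t=H_t(\xi,Y)\dd t+\dd V_t .
\]
The functional $H$ is bounded and nonanticipative, and $\xi$ is independent of
$V$. By Girsanov's theorem, the law of $Y$ given $\xi=l$ has density process
$Z_t(l,y)=\cE(\int H(l,y)\dd y)_t$. By the Bayes formula, the likelihood, the
conditional law of $\xi$ and the drift of $Y$ are
\begin{equation}
 \Lambda_t=\int Z_t\dd\lambda,\qquad
 \pi_t=\frac{Z_t}{\Lambda_t}\,\lambda,\qquad
 a_t=\int H_t\dd\pi_t .
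 \label{eq:bayes}
\end{equation}
These quantities are defined for every path. They depend only on the
increments of $y$ over $[1,t]$ and on the points $\zeta_{n,j}$ of the slots
that begin before $t$. As before, $\nu$ is the law of $Y$.

\begin{lemma}[Posterior weights]
\label{lem:weights}
For every $\bm\zeta$, the total variation distance between $\nu$ and $\gamma$
on $\cB_{t_n}$ is at most $Ce^{-\sqrt n}$. There is a constant $C_1$ such that,
outside a set of $\nu$-measure at most $Cn^{-4}$, for all $t\le t_n$,
\begin{equation}
 |\pi_t(A_n)-p_n|+\pi_t(\tilde A_n\setminus A_n)\le C_1n^{-5}p_n .
 \label{eq:weights}
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^{t_n}H_t^2\dd t\le e^{-2\sqrt n}$, and so
$\E^\gamma(Z_{t_n}-1)^2\le Ce^{-2\sqrt n}$ for every $l$. For a set $A$ with
$\lambda(A)>0$, let $\Lambda^A_t=\lambda(A)^{-1}\int_AZ_t\dd\lambda$. The
inequalities of Jensen and Doob give
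\[
 \E^\gamma\sup_{t\le t_n}|\Lambda^A_t-1|^2\le Ce^{-2\sqrt n}.
\]
The choice $A=\R$ proves the first assertion. Now let $n\ge2$, and let $A$
range over $\R$, $A_n$ and $\tilde A_n\setminus A_n$. Outside a set of
$\nu$-measure at most $Cn^{10}e^{-2\sqrt n}+Ce^{-\sqrt n}\le C'n^{-4}$, these
three martingales stay within $n^{-5}$ of one up to time $t_n$. Since
$\pi_t(A)=\lambda(A)\Lambda^A_t/\Lambda_t$, \eqref{eq:weights} follows from
\eqref{eq:pn}.
\end{proof}

\begin{lemma}[One slot]
\label{lem:slot}
Fix a slot $J_{n,j}$ with left endpoint $t^-$. Fix also the path $y$ up to
$t^-$, the points of $\bm\zeta$ for the earlier slots, and a continuous path
$I$. For each value $\zeta\in\D$ of $\zeta_{n,j}$, the equation
$\dd y=a_t(y)\dd t+\dd I$ has exactly one solution on $J_{n,j}$, and $z_{n,j}$
is a $C^1$ function of $\zeta$. Suppose that $n$ is large, that
\eqref{eq:weights} holds at $t^-$, and that
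\begin{equation}
 \sup_{t\in J_{n,j}}\Bigl|\int_{t^-}^t\chi_{n,j}\dd I\Bigr|\le n^{-5}.
 \label{eq:noise}
\end{equation}
Then, for all $\zeta\in\D$,
\begin{equation}
 \bigl|\nabla_\zeta z_{n,j}-q_np_n\Psi(\phi_{n,j-1})\bigr|\le Cn^{-5}q_np_n .
 \label{eq:gradient}
\end{equation}
\end{lemma}

\begin{proof}
Write $\pi(f)=\int f\dd\pi_{t^-}$. Let
$v(l)=\alpha_n(l)\Psi(\phi^l_{n,j-1})$ on $\tilde A_n$, and $v=0$ elsewhere.
Neither $\pi$ nor $v$ depends on $\zeta$. Put
\[
 w=\exp\bigl((\zeta\cdot v)z-\tfrac12(\zeta\cdot v)^2q\bigr),\qquad
 F(z,q,\zeta)=\frac{\pi\bigl((\zeta\cdot v)\,w\bigr)}{\pi(w)} .
\]
Then $|F|\le1$. Also $0\le\partial_zF\le1$, because $\partial_zF$ is a variance
of $\zeta\cdot v$. Let $z(t)=\int_{t^-}^t\chi_{n,j}\dd y$ and
$q(t)=\int_{t^-}^t\chi_{n,j}^2\dd s$. By \eqref{eq:bayes}, the drift on the
slot is $a_t=\chi_{n,j}(t)F(z(t),q(t),\zeta)$. The equation for $y$ thus
reduces to
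\begin{equation}
 z(t)=\int_{t^-}^t\chi_{n,j}\dd I+\int_{t^-}^tF(z(s),q(s),\zeta)\dd q(s).
 \label{eq:ode}
\end{equation}
This equation has a unique solution, which is $C^1$ in $\zeta$.

Under \eqref{eq:noise} and for large $n$, both $|z(t)|$ and $q(t)$ are at most
$2n^{-5}$. For such arguments, $w=1+O(n^{-5})$ and
$|\nabla_\zeta w|\le Cn^{-5}|v|$. Hence
\[
 \nabla_\zeta F
 =\frac{\pi\bigl(vw+(\zeta\cdot v-F)\nabla_\zeta w\bigr)}{\pi(w)}
 =\pi(v)+O\bigl(n^{-5}\pi(|v|)\bigr)
 =p_n\Psi(\phi_{n,j-1})+O(n^{-5}p_n),
\]
where the last equality uses \eqref{eq:weights}. Differentiating \eqref{eq:ode}
gives
\[
 \nabla_\zeta z(t)=\int_{t^-}^t
 \bigl(\nabla_\zeta F+\partial_zF\,\nabla_\zeta z(s)\bigr)\dd q(s).
\]
By Gronwall's inequality, $|\nabla_\zeta z(t)|\le Cq_np_n$. The second term of
the integrand therefore contributes at most $Cq_n^2p_n$, and
\eqref{eq:gradient} follows.
\end{proof}

\subsection{Separation of two copies}

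\begin{lemma}[Small-ball estimate]
\label{lem:smallball}
Let $\zeta$ be uniform on $\D$. Let $f\in C^1(\D)$ satisfy
$|\nabla f-u|\le|u|/2$ on $\D$ for some vector $u\ne0$. There is an absolute
constant $C$ such that, for $0<c\le1$,
\[
 \Pp\bigl(|e^{\mathrm if(\zeta)}-1|<c\bigr)\le C\bigl(c+c/|u|\bigr).
\]
\end{lemma}

\begin{proof}
On the event in question, $f(\zeta)$ lies within $\pi c/2$ of $2\pi\mathbb Z$.
Along a chord parallel to $u$, the function $f$ increases with slope between
$|u|/2$ and $3|u|/2$. Its range on the chord meets at most $|u|+2$ of the
intervals concerned, and each has a preimage of length at most $2\pi c/|u|$.
Now integrate over the chords.
\end{proof}

For an integer $N$, let
\[
 \mathcal I_N=\sigma(I_t:t\le1)\vee\sigma(I_t-I_{t_{N+1}}:t\ge t_{N+1}),
 \qquad
 \Xi_N=(Y_t-Y_1)_{1\le t\le t_{N+1}} .
\]
For fixed $\bm\zeta$, these two objects are independent. Indeed, $I=Y$ on
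$[0,1]$, the likelihood depends only on the increments after time $1$, and the
increments of $I$ after $t_{N+1}$ are independent of $\F^Y_{t_{N+1}}$. Only
finitely many slots follow $t_{N+1}$. By Lemma~\ref{lem:slot}, the path $Y$ is
therefore a measurable function of $\Xi_N$ and of the paths that generate
$\mathcal I_N$.

Let $Y'$ be obtained from the same function when $\Xi_N$ is replaced by an
independent copy $\Xi'_N$. Then $Y$ and $Y'$ both have law $\nu$, and they are
independent and identically distributed given $\mathcal I_N$. A prime will mark
a functional evaluated at $Y'$. For $0\le j\le n-1$, define
\[
 s_{n,j}=|\Psi(\phi_{n,j})-\Psi(\phi'_{n,j})|
 =\bigl|e^{\mathrm i(\phi_{n,j}-\phi'_{n,j})}-1\bigr|,
 \qquad
 c_{n,j}=\min\bigl\{p_ne^{\kappa n(j+1)/2},\,n^{-4}\bigr\}.
\]
By \eqref{eq:pn}, for large $n$,
\begin{equation}
 c_{n,j}\ge8p_n\quad\text{for all }j,\qquad c_{n,n-1}=n^{-4}.
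 \label{eq:thresholds}
\end{equation}

Now let the points $\zeta_{n,j}$ be independent and uniform on $\D$. Carry out
the above construction conditionally on $\bm\zeta$, and call the resulting
probability $\mathbf P_N$.

\begin{proposition}[Persistence of separation]
\label{prop:separation}
There is $n_0$ such that, for all $N>n_0$,
\[
 \mathbf P_N\bigl(s_{n_0,n_0-1}\ge n_0^{-4}\bigr)\ge\tfrac12 .
\]
\end{proposition}

\begin{proof}
List the indices in the order of time:
\[
 (N,0),\dots,(N,N-1),\ (N-1,0),\dots,(N-1,N-2),\ \dots,\ (n_0,n_0-1).
\]
Call $(n,j)$ good if $s_{n,j}\ge c_{n,j}$, and bad otherwise. The slot
$J_{n,j}$ leads from $(n,j-1)$ to the next index. That index is $(n,j)$ if
$j<n$, and $(n-1,0)$ if $j=n$.

\emph{The first index.}
Given $\bm\zeta$, the phases $\phi_{N,0}$ and $\phi'_{N,0}$ are independent. By
Lemma~\ref{lem:weights}, the law of $\phi_{N,0}$ is within $Ce^{-\sqrt N}$ in
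total variation of a Gaussian law with variance $G_N^2q_{N+1}$. For large $N$
this variance exceeds one, so the Gaussian law reduced modulo $2\pi$ has a
density bounded by an absolute constant. Hence $(N,0)$ is bad with probability
at most $CN^{-4}$.

\emph{Conditioning.}
Fix a slot $J_{n,j}$ with $n\le N$ and $n$ large. Let $\mathcal H$ be generated
by $\Xi_N$, $\Xi'_N$, $\mathcal I_N$ and the points of $\bm\zeta$ for the
earlier slots. The conditional law of $(\Xi_N,\Xi'_N)$ given $\bm\zeta$
involves only the slots before $t_{N+1}$. The paths that generate
$\mathcal I_N$ are independent of $(\bm\zeta,\Xi_N,\Xi'_N)$. Therefore
$\zeta=\zeta_{n,j}$ is uniform on $\D$ given $\mathcal H$. Both observations
are $\mathcal H$-measurable up to the left endpoint of the slot.

Let $\mathcal R\in\mathcal H$ be the event that \eqref{eq:noise} holds and that
both copies satisfy \eqref{eq:weights} at this endpoint. By
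Lemma~\ref{lem:weights} and Doob's inequality,
\[
 \mathbf P_N(\mathcal R^c)\le Cn^{-4}+n^{10}q_n\le C'n^{-4}.
\]
In the next two steps we condition on $\mathcal H$, and suppose that
$\mathcal R$ occurs and that $(n,j-1)$ is good. Put
$D=\Psi(\phi_{n,j-1})-\Psi(\phi'_{n,j-1})$, so that $|D|\ge c_{n,j-1}$.

\emph{Inside a block.}
Let $j<n$, and regard $f=\phi_{n,j}-\phi'_{n,j}$ as a function of $\zeta$. By
\eqref{eq:phases},
\[
 \nabla f=u+G_n(\nabla z_{n,j}-\nabla z'_{n,j}),\qquad u=-G_nq_nD .
\]
By \eqref{eq:gradient} and \eqref{eq:thresholds},
$|\nabla f-u|\le4G_nq_np_n\le|u|/2$. By \eqref{eq:scales},
\[
 \frac{c_{n,j}}{|u|}\le\frac{e^{\kappa n/2}}{G_nq_n}=e^{-\kappa n/2+o(n)} .
\]
Lemma~\ref{lem:smallball} shows that $(n,j)$ is bad with conditional
probability at most $Cn^{-4}$.

\emph{From one block to the next.}
Let $j=n$ and
$f=\phi_{n-1,0}-\phi'_{n-1,0}=G_{n-1}(z_{n,n}-z'_{n,n})$. Put
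$u=G_{n-1}q_np_nD$. Now $|D|\ge n^{-4}$ by \eqref{eq:thresholds}. Hence
\eqref{eq:gradient} gives
\[
 |\nabla f-u|\le Cn^{-5}G_{n-1}q_np_n\le|u|/2 .
\]
By \eqref{eq:scales},
\[
 \frac{c_{n-1,0}}{|u|}
 \le\frac{n^4\,p_{n-1}\,e^{\kappa n/2}}{G_{n-1}q_np_n}=e^{-\kappa n/4+o(n)} .
\]
By Lemma~\ref{lem:smallball}, the index $(n-1,0)$ is bad with conditional
probability at most $Cn^{-4}$.

\emph{Summation.}
Block $n$ has $n$ slots. By considering the first bad index, we see that the
list contains a bad index with probability at most
$CN^{-4}+C\sum_{n\ge n_0}n^{-3}$. This is at most $\frac12$ if $n_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:regularity}, it remains to choose $\bm\zeta$ so that (iii)
holds. For fixed $\bm\zeta$, the vector $U=\Psi(\phi_{n_0,n_0-1})$ is
$\F^Y_2$-measurable. Put
\[
 e_N(\bm\zeta)=\E\bigl|U-\E[U\mid\mathcal I_N]\bigr|^2=\tfrac12\,\E|U-U'|^2 .
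\]
Since $I$ is continuous, the sigma-fields $\mathcal I_N$ increase to $\F^I_2$,
up to null sets. By martingale convergence, $e_N(\bm\zeta)$ tends to
\[
 e(\bm\zeta)=\E\bigl|U-\E[U\mid\F^I_2]\bigr|^2 .
\]
By Proposition~\ref{prop:separation}, the average of $e_N$ over $\bm\zeta$ is
at least $n_0^{-8}/4$ for every $N>n_0$. By bounded convergence, the same is
true of $e$. Choose $\bm\zeta$ with $e(\bm\zeta)>0$. For the corresponding
deterministic coefficients, $U$ is not $\F^I_2$-measurable.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

It\^o's conditions do not imply that the innovations determine the
observations, even for smooth autonomous coefficients. They do imply it when
$\rho$ is bounded. When the observation has an independent Brownian component,
almost surely finite energy is enough, and no regularity is needed.

Theorem~\ref{thm:counter} also separates two notions of uniqueness for the
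Kushner--Stratonovich equation. In the example, let $\mu_t(Y)$ be the
conditional law of $X_t$ given $\F^Y_t$. Under the coupling $\bar\Pp$ of
Section~\ref{sec:likelihood}, the processes $\mu(Y)$ and $\mu(Y')$ solve this
equation with the same initial value and the same driving Brownian motion $I$.
They differ with positive probability, by Lemma~\ref{lem:coupling} and the
identity $Y=I+\int\mu_t(h)\dd t$. Thus pathwise uniqueness fails when the
innovation process, rather than the observation, is taken as the input.

Two cases are not decided here. One is that of Lipschitz coefficients for which
$\rho$ is unbounded but grows more slowly than every power. The other is that
of nondegenerate models whose coefficients depend on the observation in a
merely measurable way.

\end{document}
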